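# THE BANDWIDTH OF A HOLE IN A TWO-DIMENSIONAL HEISENBERG ANTIFERROMAGNET AT SMALL J/t

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one hole in the isotropic spin-1/2 $t$–$J$ model on the square lattice, with the single occupancy constraint kept exactly. For small $J/t$ we prove that the lowest one-hole energy varies over the Brillouin zone by at most $Ct(J/t)^{5/4}\ln^{12}(t/J)$, uniformly in the size of a large system. The hopping scale of the ground-state polaron is therefore smaller than $J$ by an explicit power. The proof rests on a second result: the correction to the ferromagnetic polaron energy is at most of surface order, $t(J/t)^{3/4}$, up to logarithms. No spin wave expansion or assumption of magnetic order is used.

## I. INTRODUCTION

The motion of one hole through an antiferromagnet is the simplest problem posed by the doped copper oxides, and it can now be followed in optical lattices [1]. The standard description is the $t$–$J$ model
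$$
H=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+h.c.)+J\sum_{\langle xy\rangle}\Big({\bf S}_x\cdot{\bf S}_y-\tfrac14 n_xn_y\Big),\tag{1}
$$
with $t,J>0$ and no doubly occupied sites. The hole distorts the spin background and must carry the distortion with it.

Yu, Su and Li [2] reviewed this problem and their quantum Bogoliubov–de Gennes (BdeG) treatment of it. They left open whether the hopping scale of the dressed hole is $t$, $J$, or something smaller. We answer this question for the lowest states of (1) at small $J/t$: up to logarithms, the scale is at most $J(J/t)^{1/4}$.

Section II fixes the notation and recalls the ferromagnetic polaron. Earlier approaches are discussed in Section III. The results are stated and proved in Section IV, and their limits are described in the last section.

## II. BACKGROUND

### 2.1 The reference state and the one-hole problem

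We work on an $L\times L$ torus with $L$ even. Lattice distances $|x|$ are taken in the maximum norm. The exchange term is $-J\sum_e\Pi_e$, where $\Pi_e$ projects on the singlet of the bond $e$ and vanishes if $e$ contains the hole.

Write the undoped ground state energy as $E_0=-JbL^2$. The Néel trial state and $\Pi_e\le1$ give $1\le b\le2$. In the ground state, averaged over lattice symmetries, every bond has $\langle\Pi_e\rangle=b/2$.

A one-hole state is a family of spin vectors $\Psi(x)$, where $x$ is the position of the hole. We use Nagaoka's basis [3], $(-1)^{x_1+x_2}c_{x\uparrow}\prod_uc^\dagger_{u\sigma_u}|0\rangle$ with $\sigma_x=\uparrow$. Let $T_{yx}$ move the hole from $x$ to a neighbour $y$, and the spin at $y$ to $x$. With $R=(t/J)^{1/4}$,
$$
h\equiv\frac{H-E_0+4t}{J}=R^4K+V,\tag{2}
$$
where
$$
\langle\Psi,K\Psi\rangle=\sum_{\langle xy\rangle}\|\Psi(y)-T_{yx}\Psi(x)\|^2,\qquad V=bL^2-\sum_e\Pi_e .
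$$
Translations relabel the sites, up to an overall sign which only shifts the origin of momentum.

Let $E(k)$ be the lowest one-hole energy at total momentum $k$, and let $E_{\min}=E(k_0)$ be its minimum. The bandwidth is
$$
W=\max_kE(k)-E_{\min}.
$$

### 2.2 The ferromagnetic polaron

At $J=0$ the ground state is fully polarized [3]. At small $J$ one expects a polarized disc of radius $r$. It costs kinetic energy $tj^2/r^2$ and exchange energy $\pi bJr^2$, where $j=2.4048\ldots$ is the first zero of the Bessel function $J_0$. The optimal radius is of order $R$, and the energy in units of $J$ is
$$
\mathcal E_*=2j\sqrt{\pi b}\,R^2 .\tag{3}
$$

White and Affleck [4] found numerical support for this familiar estimate at $J/t\lesssim0.02$–$0.03$. They argued, from a Bethe lattice model of the boundary layer, that the relative correction should be of order $1/R$. They also saw signs of a large effective mass, but gave no law for it. Later studies of this polaron include Refs. [5,6].

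## III. EARLIER APPROACHES TO THE HOPPING SCALE

In the retraceable path approximation the hole does not propagate [7]. Closed loops restore a small dispersion [8]. The self-consistent Born approximation [9,10] gives a coherent band, for which Kane, Lee and Read found a width of order $J$. The parton description [11] also attributes the motion to spin exchange. The fits to Born and cluster calculations quoted in [2] give a width of order $t(J/t)^{2/3}$.

The BdeG approach [2,12] includes a static spin distortion. In the Ising case, the overlap of displaced distortions narrows the band by a factor $\exp[-a(t/J)^2]$. This calculation uses linearized spin waves, which are not controlled when $t\gg J$.

For the Fröhlich polaron there are rigorous bounds on the mass, obtained by boosting the exact ground state [13,14]. We use the same general idea, in the form of Feynman's density-wave trial state [15]. The balance in (3) also occurs for a random walk among obstacles, where the boundary of the range is known to be of surface order up to logarithms [16]. That analysis does not apply directly here, because the obstacles are singlets, which do not commute and are moved by the hole.

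## IV. OPERATOR INEQUALITIES FOR THE SPIN POLARON

### 4.1 Results

Throughout, $C$ and $c$ denote positive absolute constants, which may change from line to line. There is an absolute $R_0$ such that the following statements hold for all $R\ge R_0$ and all even $L\ge8R^5$.

**Theorem 1.**
$$
\Big|E_{\min}-E_0+4t-2j\sqrt{\pi bJt}\,\Big|\le CJR\,(\ln R)^7 .\tag{4}
$$

**Theorem 2.** *For every momentum $k$,*
$$
E(k)-E_{\min}\le C\,\frac JR\,(\ln R)^{12}\Big(|k-k_0|+\frac1R\Big)^2 .\tag{5}
$$
*In particular,*
$$
W\le Ct\,(J/t)^{5/4}\ln^{12}(t/J).\tag{6}
$$

Theorem 1 bounds the correction to (3) by the order anticipated in [4], up to logarithms. We know of no earlier proof of this remainder, or derivation of the exponent in (6).

The physical picture is that a displacement of the disc converts about $R$ boundary sites, each with inertia $1/J$. To turn this into a proof we must exclude a diffuse boundary. We therefore bound the energy from below with two extra positive terms, one for the area of the interface and one for the probability that the hole touches it (Sections 4.3–4.5). These two quantities control the cost of adding momentum (Section 4.6).

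### 4.2 Basic operators

For a set $A$ containing $\nu_A$ spins with total spin $S_A$, let $n_A=\nu_A/2-S_A$. Let $Q_A$ project on $n_A=0$, in which case we call $A$ polarized. We need three facts.

(i) The operator $n_A$ commutes with exchange and hopping on bonds that have both ends or neither end in $A$. It commutes with $n_B$ if $A$ and $B$ are nested or disjoint. Also $Q_A\le Q_B$ for $B\subset A$, and $\Pi_eQ_A=0$ for $e\subset A$.

(ii) Any $\Pi_e$ changes $n_A$ by at most one, because a spin is a vector operator.

(iii) $\sum_{e\subset A}\Pi_e\le4n_A$. By rotation invariance it suffices to check this on highest weight vectors. These have $n_A$ down spins, and $\Pi_e$ is at most the number of down spins on $e$.

Fix an odd integer $\ell\ge97$. Let $B_y$ and $\bar B_y$ be the squares of side $\ell$ and $5\ell$ centred at $y$, and put
$$
w_y=2^{-n_{B_y}},\qquad Q_y=Q_{\bar B_y}.
$$
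On the component with the hole at $x$, define
$$
M_\rho=\sum_{|y-x|\le\rho}Q_y,\qquad I_\rho=\sum_{|y-x|\le\rho}w_y(1-Q_y),\qquad \Gamma=1-Q_x .\tag{7}
$$
Here $M_\rho$ measures the polarized area and $I_\rho$ its interface, while $\Gamma$ detects incomplete polarization near the hole. All three are nonnegative, and $M_\rho+I_\rho=\sum_{|y-x|\le\rho}w_y$.

### 4.3 The exchange energy

**Lemma 1.** *For $\ell\le\rho\le L/8$,*
$$
V\ge bM_\rho+\tfrac14I_\rho-C\rho^2\,2^{-\ell^2/8}.\tag{8}
$$

*Proof.* Fix the hole position $x$. For any set $\Omega$ with $|\partial\Omega|$ outgoing bonds,
$$
bL^2-\sum_{e\subset\Omega^c}\Pi_e\ \ge\ \frac b2\,\#\{e\subset\Omega\}=b|\Omega|-\frac b4|\partial\Omega| .\tag{9}
$$
Without a hole this is the variational principle, applied to the product of an arbitrary state on $\Omega^c$ and the reduced ground state on $\Omega$. A hole only removes some of the projectors.

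Choose one of the $\ell^2$ grids of spacing $\ell$ near $x$. Consider the disjoint blocks $B=B_y$ with $y$ on the grid and $|y-x|\le\rho+\ell$. Call a bond *crossing* if it leaves a block. If it joins two blocks $B,B'$, put $D_e=1-Q_{B\cup B'}$, and otherwise put $D_e=1$. Then $\Pi_e=D_e\Pi_eD_e$, and $D_e$ commutes with all the $n_B$.

Given integers $\theta_B\ge0$, call $B$ *marked* if $n_B\le\theta_B$. Let $P_\Omega$ project on the states in which the marked blocks have union $\Omega$. Let $X_B$ project on $n_B\le\theta_B+1$.

Only crossing bonds connect different $\Omega$. For such a bond, $\Pi_e-\sum_\Omega P_\Omega\Pi_eP_\Omega$ has norm at most one. By (ii), each of its nonzero matrix elements takes an adjacent block between $n_B=\theta_B$ and $n_B=\theta_B+1$. Hence
$$
\Pi_e-\sum_\Omega P_\Omega\Pi_eP_\Omega\le D_e\sum_{B\text{ meeting }e}X_B .
$$

Within the sector $\Omega$ we use (9) outside $\Omega$ and (iii) inside the marked blocks. On the crossing bonds that meet $\Omega$ we use $\Pi_e\le D_e$. In this sector $D_e=1$ for $e\in\partial\Omega$, since an unmarked block has $n_B>0$. As $b/4\le1/2$, we obtain
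$$
V\ge\sum_B\Big[{\bf 1}(n_B\le\theta_B)(b\ell^2-4n_B)-3X_B\sum_{e\text{ leaving }B}D_e\Big].
$$

Now average over thresholds with ${\rm Prob}(\theta_B\ge n)=2^{-n}$. The indicator averages to $w_y$, and $X_B$ to at most $2w_y$. Each block has $4\ell$ outgoing bonds, so
$$
V\ge\sum_{y\ \rm on\ the\ grid} w_y\,[\,b\ell^2-4n_{B_y}-24\ell D_y\,].
$$
Here $D_y=1-Q_y$ for $|y-x|\le\rho$, and $D_y=1$ for the remaining blocks.

Where $D_y=0$, the summand equals $b\ell^2$. Where $D_y=1$, the bracket is at least $\ell^2/4$ if $n_{B_y}\le\ell^2/8$, and is always at least $-5\ell^2/4$. The summand is then at least $\frac14\ell^2w_y-\frac32\ell^22^{-\ell^2/8}$. Averaging over the grids gives (8). ∎

### 4.4 The kinetic energy

The first step is a quantitative form of Nagaoka's connectivity argument [3]. Let $K_N(\Psi)$ be the part of $\langle\Psi,K\Psi\rangle$ due to bonds inside $N$.

**Lemma 2.** *For a square $N$ of side $n\ge4$,*
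$$
K_N(\Psi)\ge cn^{-7}\sum_{x\in N}\|(1-Q_N)\Psi(x)\|^2 .\tag{10}
$$

*Proof.* Fix $x\in N$ and neighbours $u,v\in N\setminus\{x\}$. Let $z$ be a third corner of a plaquette in $N$ that contains $u$ and $v$.

Taking the hole from $z$ once around the plaquette applies a cyclic permutation $\tau$ to three spins. Thus $\|(1-\tau)\Psi(z)\|\le2K_N^{1/2}$. The permutation equals one on total spin $3/2$ and has eigenvalues $e^{\pm2\pi i/3}$ on total spin $1/2$. Hence $\|\Pi_{uv}\Psi(z)\|^2\le CK_N$.

Join $z$ to $x$ by a simple path of length at most $Cn$ in $N\setminus\{u,v\}$. These hops commute with $\Pi_{uv}$, so the Schwarz inequality gives $\|\Pi_{uv}\Psi(x)\|^2\le CnK_N$.

For arbitrary $u,v\in N\setminus\{x\}$, the transposition $1-2\Pi_{uv}$ is a product of at most $Cn$ neighbour transpositions in $N\setminus\{x\}$. Therefore $\|\Pi_{uv}\Psi(x)\|^2\le Cn^3K_N$.

Finally, for $\nu=n^2-1$ spins,
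$$
\sum_{u<v}\Pi_{uv}=\tfrac12\Big[\tfrac\nu2\big(\tfrac\nu2+1\big)-S_N(S_N+1)\Big]\ge\tfrac\nu2(1-Q_N).
$$
Summing over pairs and over $x$ proves (10). ∎

We next need a Faber–Krahn inequality in which steep steps are only partly charged. For finitely supported $f\ge0$ on $\mathbb Z^2$, let
$$
\mathcal D_\varepsilon(f)=\sum_{\langle xy\rangle}\min\big\{|f(x)-f(y)|,\ \varepsilon\max(f(x),f(y))\big\}^2 .
$$

We use the Bossel–Daners theorem [17,18]. It states that, for a bounded Lipschitz domain $G$ and $\beta>0$, the infimum of
$$
\Big(\int_G|\nabla u|^2+\beta\int_{\partial G}u^2\Big)\Big/\int_Gu^2
$$
is at least its value for the disc of equal area. The idea of treating jumps as such a boundary appears in [19].

**Lemma 3.** *For $0<\varepsilon\le1/10$ and $\mu>0$,*
$$
\mathcal D_\varepsilon(f)+\mu\,|{\rm supp}f|\,\|f\|^2\ge\big(2j\sqrt{\pi\mu}-C\varepsilon^{-2}\mu^{3/4}\big)\|f\|^2 .\tag{11}
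$$

*Proof.* Give each unit square half of the term of $\mathcal D_\varepsilon$ on each of its sides, and call the sum $d_\square$. Let $m_\square$ be the mean of $f^2$ over its corners. Then $\sum d_\square=\mathcal D_\varepsilon$ and $\sum m_\square=\|f\|^2$. Let $u$ be the bilinear interpolation of $f$.

Call a side *smooth* if $|f(x)-f(y)|\le\varepsilon\max(f(x),f(y))$. Call a square *regular* if its sides are smooth and $f>0$ at its corners. On a regular square,
$$
\int_\square|\nabla u|^2\le d_\square,\qquad \int_\square u^2\ge m_\square-d_\square/4 .
$$
The first bound is convexity. The second holds because the variance of the corner values is at most $d_\square/4$.

On an irregular square with largest corner value $F>0$, walk from that corner to the first side that is not smooth. That side has an end with $f\ge(0.9)^3F$, so $d_\square\ge\varepsilon^2F^2/4$. With $\beta=\varepsilon^2/20$, every irregular square therefore satisfies
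$$
d_\square\ge\beta\Big(\int_{\partial\square}u^2+m_\square\Big).
$$

Let $G$ be the interior of the union of the regular squares. Its area is at most $|{\rm supp}f|\equiv\pi r^2$, and
$$
\mathcal D_\varepsilon\ge\int_G|\nabla u|^2+\beta\int_{\partial G}u^2+\beta\sum_{\rm irregular}m_\square .
$$

For a disc of radius $r$ the infimum above is $p^2$, where $pr<j$ and $p/\beta=J_0(pr)/J_1(pr)$. Since $J_0(z)/J_1(z)\ge c(j-z)$ on $(0,j)$, we have
$$
p^2\ge\lambda\equiv j^2/(r+C/\beta)^2 .
$$
We choose the constant so that also $\lambda\le\beta$.

The set $G$ may have contacts at corners. We therefore apply the theorem to each component of $\{z:{\rm dist}_\infty(z,G^c)>\delta\}$ and let $\delta\to0$. Since $\lambda$ decreases with $r$, it is a lower bound for every component. The result is $\mathcal D_\varepsilon\ge\lambda(\|f\|^2-\mathcal D_\varepsilon/4)$, whence
$$
\mathcal D_\varepsilon\ge\frac{j^2}{(r+s)^2}\|f\|^2,\qquad s=C\varepsilon^{-2}.
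$$

If $r\ge2\mu^{-1/4}$, the area term alone gives (11). If $s\ge\mu^{-1/4}$, the right side of (11) is negative for a suitable constant. Otherwise $\pi\mu r^2\ge\pi\mu(r+s)^2-Cs\mu^{3/4}$, and the arithmetic–geometric mean inequality finishes the proof. ∎

**Lemma 4.** *For $\mu>0$ and $25\ell\le\rho\le L/8$,*
$$
K+\mu M_\rho\ge2j\sqrt{\pi\mu}-C\ell^{14}\mu^{3/4}-C\rho^{-2}+c\ell^{-7}\Gamma .\tag{12}
$$

*Proof.* We first localize the hole. Take translates $\xi_z$ of a real cutoff supported in $|x|\le\rho/4$, with $\sum_z\xi_z^2=1$ and $\sum_z(\xi_z(x)-\xi_z(y))^2\le C\rho^{-2}$ on every bond. Expanding the squares gives
$$
K\ge\sum_z\xi_zK\xi_z-C\rho^{-2}.
$$
The other operators in (12) commute with $\xi_z$. It thus suffices to treat a unit vector $\Psi$ whose hole lies within $\rho/4$ of a point $z$.

Choose a grid of spacing $5\ell$. Call $\bar B_y$ a *cell* if $y$ is on the grid and $|y-z|\le3\rho/4$. Let $P_\omega$ project on the states in which the polarized cells have union $\omega$, and set
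$$
f_\omega(x)={\bf 1}(x\in\omega)\,\|P_\omega\Psi(x)\| .
$$
For each square $N$ made of $2\times2$ cells, and each $x\in N$, put
$$
g_{N\omega}(x)=\|Q_NP_\omega\Psi(x)\|,\qquad p_N(x)=\|(1-Q_N)\Psi(x)\|^2,
$$
and let $p=\sum_N\sum_{x\in N}p_N(x)$. These quantities satisfy
$$
g_{N\omega}\le f_\omega,\qquad\sum_\omega(f_\omega^2-g_{N\omega}^2)\le p_N,\qquad\sum_\omega\|f_\omega\|^2\ge1-p,\qquad\langle\Gamma\rangle\le p .
$$
The last bound holds because $\bar B_x$ lies in some $N$ for every allowed hole position $x$.

A hop inside $N$ commutes with $Q_N$ and with each $Q_NP_\omega$. Writing $\Phi_N=(1-Q_N)\Psi$, orthogonality gives, for a bond in $N$,
$$
\|\Psi(y)-T_{yx}\Psi(x)\|^2\ge\|\Phi_N(y)-T_{yx}\Phi_N(x)\|^2+\sum_\omega\big(g_{N\omega}(x)-g_{N\omega}(y)\big)^2 .\tag{13}
$$

To replace $g$ by $f$, consider numbers $f\ge f'$ with $0\le g\le f$ and $0\le g'\le f'$. Put $\Delta=\min(f-f',\varepsilon f)$. Then $g-g'\ge\Delta-(f-g)$, so
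$$
(g-g')^2\ge2\Delta(g-g')-\Delta^2\ge\Delta^2-2\varepsilon(f^2-g^2).\tag{14}
$$

Average (13) over the squares $N$ containing the bond, of which there are at most four. Sum over bonds, and use (14) and Lemma 2. With $\gamma=c(10\ell)^{-7}$ from (10) and $\varepsilon=\gamma/64$,
$$
\langle K\rangle\ge\sum_\omega\mathcal D_\varepsilon(f_\omega)+\Big(\frac\gamma4-8\varepsilon\Big)p=\sum_\omega\mathcal D_\varepsilon(f_\omega)+\frac\gamma8\,p .
$$
The gradient term keeps the coefficient one, so the leading energy is not spoiled.

For the area term we have
$$
25\ell^2\sum_{\rm cells}\langle Q_y\rangle=\sum_\omega|\omega|\,\|P_\omega\Psi\|^2\ge\sum_\omega|{\rm supp}f_\omega|\,\|f_\omega\|^2 .
$$
Let $\lambda_*$ be the positive part of the coefficient in (11), taken with $C\ge2j\sqrt\pi$. If $\lambda_*>0$, then $\mu^{1/4}\le\varepsilon^2$, so $\lambda_*\le9\varepsilon^4\le\gamma/16$. Lemma 3 now gives
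$$
\langle K\rangle+25\ell^2\mu\sum_{\rm cells}\langle Q_y\rangle\ge\lambda_*(1-p)+\frac\gamma8p\ge\lambda_*+\frac\gamma{16}\langle\Gamma\rangle .
$$
All cell centres are within $\rho$ of the hole. Averaging over the $25\ell^2$ grids proves (12). ∎

### 4.5 Energy and interface of the polaron

From now on $\rho=R^5$, and $\ell$ is the smallest odd integer above $10\sqrt{\log_2R}$. The error term in (8) is then less than one for large $R$. We write $M=M_\rho$ and $I=I_\rho$.

*Proof of Theorem 1.* Lemmas 1 and 4, with $\mu=b/R^4$, give
$$
h\ge\mathcal E_*-C\ell^{14}R+\tfrac14I+cR^4\ell^{-7}\Gamma .\tag{15}
$$
This proves the lower bound in (4).

For the upper bound, take all spins up in the Euclidean disc of radius $r=(j^2/\pi b)^{1/4}R$. Give the hole the amplitude $J_0(j|x|_2/r)$ inside the disc and zero outside. Comparing sums with integrals gives $\langle K\rangle=j^2/r^2+O(r^{-3})$.

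Outside the disc, take the ground state of the remaining bonds. Its mean singlet probability per bond is at least $b/2$, because the reduced undoped ground state is a trial state. Hence $\langle V\rangle\le\pi br^2+Cr$, and $\langle h\rangle\le\mathcal E_*+CR$. ∎

Call a unit vector *low-lying* if $\langle h\rangle$ exceeds the lowest eigenvalue of $h$ by at most one. For such a vector, (8) and (15) give
$$
\langle I\rangle\le C\ell^{14}R,\qquad\langle\Gamma\rangle\le C\ell^{21}R^{-3},\qquad\langle M+I\rangle\le CR^2 .\tag{16}
$$

We also need most of the polarized area to be near the hole. Let $a\ge1$ be a constant and $M'=M_{aR}$. Lemma 1, and Lemma 4 with radius $aR$ and $\mu=b/R^4$ or $4b/R^4$, give
$$
\begin{aligned}
R^4\langle K\rangle+b\langle M\rangle&\le\mathcal E_*+CR,\\
R^4\langle K\rangle+b\langle M'\rangle&\ge\mathcal E_*-C\ell^{14}R-CR^2/a^2,\\
R^4\langle K\rangle+4b\langle M'\rangle&\ge2\mathcal E_*-C\ell^{14}R-CR^2/a^2 .
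\end{aligned}
$$
Subtract the first line from each of the others, and note that $\mathcal E_*/3b\ge2R^2$. We can then fix $a$ so that, for large $R$,
$$
\langle M'\rangle\ge\tfrac32R^2,\qquad\langle M-M'+I\rangle\le\tfrac14R^2 .\tag{17}
$$

### 4.6 The polaron in motion

For an allowed wave vector $\kappa$, define
$$
U=\sum_ye^{i\kappa\cdot y}\chi(y-x)\,w_y ,\tag{18}
$$
where $x$ is the hole position. The cutoff $\chi$ takes values in $[0,1]$, equals one up to distance $\rho/4$, and changes by at most $C/\rho$ across a bond. It vanishes beyond distance $r-2$, where $r\le\rho$. Its role is to keep the estimates independent of $L$.

The operators $U$ and $U^\dagger$ change the total momentum by $\pm\kappa$. If $h\Psi=\mathcal E\Psi$, then
$$
\langle U^\dagger(h-\mathcal E)U\rangle+\langle U(h-\mathcal E)U^\dagger\rangle=\langle[U^\dagger,[h,U]]\rangle .\tag{19}
$$

Let $Y_r$ be the expectation of $\sum w_yw_{y'}$, summed over pairs of disjoint blocks whose centres are within $r$ of the hole. Every term in this sum is nonnegative.

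**Lemma 5.** *For a low-lying vector,*
$$
\big|\langle[U^\dagger,[h,U]]\rangle\big|\le C\ell^{24}R+CR^4\rho^{-2}Y_r .\tag{20}
$$

*Proof.* Consider first the exchange part, at fixed hole position $x$. It is a sum of terms $[w_y,[\Pi_e,w_{y'}]]$ with coefficients of modulus at most one. A term vanishes unless $e$ leaves $B_{y'}$ and $B_y$ meets $B_{y'}\cup e$. Each block therefore occurs in at most $C\ell^3$ terms.

The set $N=B_y\cup B_{y'}\cup e$ lies in both $\bar B_y$ and $\bar B_{y'}$. The term commutes with $Q_N$ and vanishes on its range. We may thus evaluate it in $\Phi=(1-Q_N)\Psi(x)$.

By (ii), $\|w_{y'}\Pi_ew_{y'}^{-1}\|\le4$, so $\|[\Pi_e,w_{y'}]\Phi\|\le5\|w_{y'}\Phi\|$. The expectation of the term is then bounded by $10\|w_y\Phi\|\,\|w_{y'}\Phi\|$. Moreover,
$$
\|w_y\Phi\|^2\le\langle\Psi(x),w_y(1-Q_y)\Psi(x)\rangle ,
$$
and likewise for $y'$. The exchange part is therefore at most $C\ell^3\langle I\rangle$.

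Next consider one hop $T=T_{x'x}$. Let $U_x$ be (18) with the centre of the cutoff frozen at $x$, and let $G=U_{x'}-U_x$. The coefficients of $G$ are $O(1/\rho)$. Its blocks are far from the bond, so it commutes with $T$. Direct expansion gives
$$
[U^\dagger,[T,U]]=[U_x^\dagger,[T,U_x]]+G^\dagger[T,U_x]+G[T,U_x^\dagger]-G^\dagger GT-[U_x^\dagger,G]T .\tag{21}
$$

The first term on the right contains at most $C\ell^3$ bounded operators. Each commutes with $Q_N$ and vanishes on its range, for some $N\subset\bar B_x\cap\bar B_{x'}$. Summed over hops, they contribute at most $C\ell^3\langle\Gamma\rangle$.

For the same reason, $\|[T,U_x]\Psi(x)\|\le C\ell\|(1-Q_x)\Psi(x)\|$, and likewise for $U_x^\dagger$.

Now expand the squared norms of $G$ and $G^\dagger$ applied to $\Psi(x)$ and $\Psi(x')$. Disjoint pairs of blocks are counted by $Y_r$. For overlapping pairs we use $|\langle w_yw_{y'}\rangle|\le\frac12\langle w_y+w_{y'}\rangle$. Summed over hops, these squared norms are at most
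$$
C\rho^{-2}\big(Y_r+\ell^2\langle M+I\rangle\big).
$$
With the Schwarz inequality, this controls the three middle terms of (21).

The last term involves only overlapping pairs of blocks, both far from the bond. It contributes at most $C\ell^2\rho^{-1}\langle M+I\rangle$.

Restoring the hopping coefficient $R^4$, we find the total bound
$$
C\ell^3\langle I\rangle+CR^4\Big[\ell^3\langle\Gamma\rangle+\rho^{-2}Y_r+\ell^2\rho^{-1}\langle M+I\rangle\Big].
$$
Inserting (16) proves (20). ∎

Write $\mathcal E(k)=(E(k)-E_0+4t)/J$ and $|\kappa|_1=|\kappa_1|+|\kappa_2|$.

**Lemma 6.** *If $\mathcal E(k)\le\mathcal E(k_0)+1$ and $|\kappa|_1\le1/(aR)$, then*
$$
\mathcal E(k+\kappa)-\mathcal E(k)\le\Big(1+\frac1R\Big)\big[\mathcal E(k)-\mathcal E(k-\kappa)\big]_++\delta,\qquad\delta=C\ell^{24}R^{-3}.\tag{22}
$$

*Proof.* Let $\Psi$ be a normalized lowest eigenvector at momentum $k$. It is low-lying.

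We first bound $Y_{3\rho/4}$. Let $A$ be (18) with $\kappa=0$, $r=\rho$, and $\chi=1$ up to distance $3\rho/4$. Then $0\le A\le M+I$, so Lemma 1 gives $h-\mathcal E(k)\ge A/4-CR^2$. Also $Y_\rho\le C\rho^2\langle M+I\rangle\le C\rho^2R^2$. Equations (19) and (20), applied to $A$, yield
$$
\langle A^3\rangle\le CR^2\langle A^2\rangle+CR^6 .
$$
Since $\langle A^2\rangle^{3/2}\le\langle A^3\rangle$, it follows that $\langle A^2\rangle\le CR^4$. Removing the overlapping pairs from $A^2$ gives
$$
Y_{3\rho/4}\le\langle A^2\rangle+C\ell^2\langle M+I\rangle\le CR^4 .
$$

Now take $U$ with wave vector $\kappa$ and $r=3\rho/4$. Of the vectors $U\Psi$ and $U^\dagger\Psi$, let $z_\pm$ be the squared norm of the one with momentum $k\pm\kappa$. The variational principle, (19) and (20) give
$$
z_+[\mathcal E(k+\kappa)-\mathcal E(k)]+z_-[\mathcal E(k-\kappa)-\mathcal E(k)]\le C\ell^{24}R .\tag{23}
$$

For $|y-x|\le aR$ we have $\cos\kappa\cdot(y-x)\ge1/2$. By (17),
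$$
{\rm Re}\,\langle e^{-i\kappa\cdot x}U\rangle\ge\tfrac12\langle M'\rangle-\langle M-M'+I\rangle\ge\tfrac12R^2 .
$$
The same holds for $e^{i\kappa\cdot x}U^\dagger$. Hence $z_\pm\ge R^4/4$.

Only overlapping blocks fail to commute, so
$$
|z_+-z_-|=|\langle[U^\dagger,U]\rangle|\le C\ell^2\langle M+I\rangle\le C\ell^2R^2 .
$$
Thus $z_-/z_+\le1+1/R$ for large $R$. Dividing (23) by $z_+$ gives (22). ∎

*Proof of Theorem 2.* We cross the Brillouin zone in small steps. Represent $q=k-k_0\ne0$ in $[-\pi,\pi]^2$, and put $n=\lceil aR|q|_1\rceil\le CR$. Obtain $\kappa$ from $q/n$ by rounding each component towards zero to a multiple of $2\pi/L$. Let $k_i=k_0+i\kappa$.

Since $k_0$ is a minimum, $\mathcal E(k_0)-\mathcal E(k_{-1})\le0$. Induction with (22) gives, for $1\le i\le n$,
$$
\mathcal E(k_i)-\mathcal E(k_{i-1})\le i\delta\,(1+1/R)^i,\qquad\mathcal E(k_i)-\mathcal E(k_0)\le Cn^2\delta .
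$$
The last quantity is at most $C\ell^{24}/R<1$ for large $R$. The hypothesis of Lemma 6 therefore holds at every step.

The remainder $\kappa'=q-n\kappa$ satisfies $|\kappa'|_1\le4\pi n/L\le1/(aR)$. Apply (22) once more, at $k_n$ with step $\kappa'$, and use $\mathcal E(k_n-\kappa')\ge\mathcal E(k_0)$. We obtain
$$
\mathcal E(k)-\mathcal E(k_0)\le Cn^2\delta\le C\ell^{24}R^{-1}\big(|q|+1/R\big)^2 .
$$
Since $\ell^2\le C\ln R$, this is (5). ∎

## V. CONCLUDING REMARKS

1) For the lowest states of the Heisenberg case, (6) excludes the hopping scales $t$, $t(J/t)^{2/3}$ and $J$ as $J/t\to0$. It also excludes every law $t(J/t)^s$ with $s<5/4$. This supports the view of Ref. [2] that the spin distortion sets a new scale. The bound is one-sided, and we do not claim that $5/4$ is optimal. Backflow of the conserved spin, or pinning of the boundary by the lattice, could narrow the band further. An exponential law is neither proved nor excluded.

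2) By (16), the spins in a square of side $5\ell$ around the hole are fully aligned, except with probability at most $C(J/t)^{3/4}\ln^{11}(t/J)$. In this limit the neighbourhood of the hole is a saturated ferromagnet. The weakly canted state of Ref. [2] can only apply at larger $J/t$.

3) The theorems concern the lower edge of the one-hole spectrum, taken over all total spins. They do not decide whether the quasi-particle weight $Z$ is nonzero. They also do not constrain string-like peaks at higher energy, which may still disperse on the scale $J$. Equation (5) corresponds to a mass of at least $cR/[J(\ln R)^{12}]$ on momentum scales above $1/R$, but it does not control the curvature on smaller scales.

4) The constants are far too large for the results to apply at the values of $J/t$ found in the cuprates. Spin rotation invariance is used throughout, so the anisotropic model needs a separate argument.
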